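\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\begin{document}
\title{Cut Reggeon Field Theory\\ as a Stochastic Process Modulo Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cut Reggeon field theory satisfies the optical theorem for two choices of its couplings, one of which gives the cutting rules of Abramovskii, Gribov and Kancheli (AGK). In 2021 Cardy realized the other as bicolor directed percolation, but found no probability measure for the AGK weights. In this note we show that they arise when paths are counted modulo two. As a birth-death process, the AGK theory describes three species with real noise and an exact $S_3$ symmetry. On any finite transverse lattice, and at any coupling, it has a solution, unique in law, whose cross-sections are non-negative and obey the optical theorem and the AGK cancelation. As a geometric problem, it asks whether the number of open directed paths is odd. The AGK cancelation is then a Markov property at pivotal edges, and we prove that this property singles out the parity rule.
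\end{abstract}

\section{Introduction}

This note takes up some questions left over from a Festschrift. Writing in honor of Peter Suranyi, Cardy \cite{C} returned to a theory on which the two had worked in 1975, and asked what it means in terms of probability. He found a percolation model for one of its two versions. It is the other version, however, which describes high-energy scattering.

The story starts with Gribov's Reggeon field theory (RFT) \cite{G}, which sums the multi-reggeon contributions to elastic scattering. Abramovskii, Gribov and Kancheli \cite{AGK} (AGK) showed how each contribution is shared among the final states. Suranyi \cite{S}, and Ciafaloni, Marchesini and Veneziano \cite{CMV}, built these rules into a lagrangian, cut RFT, with one field for cut reggeons and one for each side of the cut. Cardy and Suranyi \cite{CS} then found exactly two non-trivial choices of couplings for which the optical theorem holds to all orders. Only the second gives the AGK rules.

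Ordinary RFT was soon recognized as a birth-death process \cite{GS,J} and as directed percolation (DP) \cite{CSug}. In extending this to cut RFT, Cardy met three obstacles. The covariance of the noise in his Langevin equations is not always positive. The three fields come close to having an $S_3$ symmetry, but he concluded that it does not commute with the hamiltonian. Finally, his bicolor DP has a probability measure only for the first choice of couplings. He observed that the AGK cancelation would require a strong Markov property, which that model lacks, and left this for future study.

Other work has approached the final states differently. Stochastic methods give the elastic amplitude and its single diffractive cut with all loops included \cite{KB}. Multiplicity distributions have been obtained by applying the AGK rules to parton cascade models \cite{MS,LP}. Very recently Braun \cite{B} has studied cut RFT itself, without loops. Expanding in the number of cut propagators, he finds coefficients of both signs, whose moduli can be normalized only in a limited range of coupling and rapidity.

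The purpose of this note is to remove all three obstacles. The two choices of couplings turn out to be two ways of adding bits: $1+1=1$ for the first, and $1+1=0$ for AGK. We shall prove the following.
\begin{enumerate}
\item The AGK theory is a Langevin equation with real noise for three non-negative densities, and is invariant under their permutations. On any finite transverse lattice it has a solution, unique in law, which is a limit of two copies of a particle system that is linear modulo two.
\item On such a lattice, at every coupling, intercept and rapidity, the cross-sections for producing given numbers of particles are non-negative, sum to the value required by the optical theorem, and obey the AGK cancelation exactly.
\item The AGK weights are, graph by graph, those of a bicolor DP in which one asks for an \emph{odd number} of open paths of each color.
\item The AGK cancelation is a Markov property of this model, and it holds for no other notion of connection in directed bond percolation.
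\end{enumerate}

Several ingredients are known. Systems built on the two additions were called additive and cancellative by Griffeath \cite{Gr}. Our particle system is a version of the annihilating branching process \cite{BDD}, and the name \emph{odd percolation} is from Ref.~\cite{BGT}. The high-density limit and the exponential self-duality for one species are described by Swart \cite{Sw}. That the difference of two replicas can itself evolve as DP is familiar from damage spreading \cite{HWD}. Closest to the first item is the three-replica damage spreading theory of Nahum and Roy \cite{NR}, discussed in Sec.~\ref{secbd}. To our knowledge none of these has been connected with the cutting rules.

\section{RFT and its realizations modulo two}

In stochastic form, RFT is the It\^o equation
\begin{equation}\label{rft}
\dot\phi=\alpha'\nabla^2\phi+\Delta\phi-\phi^2+\eta\,,\qquad
\langle\eta(t,x)\eta(t',x')\rangle=\tfrac12g^2\phi\,\delta(t-t')\delta_{xx'}\,.
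\end{equation}
Here $t$ is rapidity, $1+\Delta$ is the bare intercept, $\alpha'\geq0$ the slope and $g>0$ the triple-reggeon coupling. We regularize by taking the impact parameter $x$ on a finite lattice of any dimension, with $\nabla^2\phi(x)=\sum_{y\sim x}(\phi(y)-\phi(x))$. We write
\[
f\cdot h=\sum_xf(x)h(x)\,,\qquad \kappa=4/g^2\,,
\]
and omit the delta functions from now on.

\subsection{Birth-death processes}\label{secslots}

Give each site $N$ slots, and let slot $a$ hold a bit $\xi_a$. Put $K=\sqrt{2N}/g$ and $b=g^2K/4$, so that $2b/N=1/K$, and take $N$ so large that $b>\Delta$. The following maps are applied at independent Poisson times:
\begin{itemize}
\item[(i)] $\xi_{a'}\to\xi_{a'}+\xi_a$ (mod 2), at rate $b/N$ for each ordered pair of distinct slots at the same site;
\item[(ii)] $\xi_a\to0$, at rate $b-\Delta$ for each slot;
\item[(iii)] $\xi_a\leftrightarrow\xi_{a'}$, at rate $\alpha'/N$ for each unordered pair of slots at neighboring sites.
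\end{itemize}
Thus particles branch, die and hop, and an offspring landing on an occupied slot annihilates with the occupant. It will follow from Sec.~\ref{secex} that the number of particles at $x$, divided by $K$, tends to the solution of (\ref{rft}). All three maps are linear modulo two. If two histories are driven by the same maps, their sum is therefore a third history of the same process.

\subsection{Directed percolation}\label{secdp}

Take a finite directed graph without directed cycles. The edge $e$ runs from $e^-$ to $e^+$, and $\omega_e=1$ or $0$ according as it is open or closed. Let ${\cal N}_{uv}$ be the number of open directed paths from $u$ to $v$, with ${\cal N}_{uu}=1$. Ordinary DP, which we label by $\lambda=1$, studies the indicator $T_{uv}$ of the event ${\cal N}_{uv}\geq1$. Odd percolation, labeled by $\lambda=2$, studies the indicator $T_{uv}$ of the event that ${\cal N}_{uv}$ is odd. In both cases, for $w\neq u$,
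\[
1-\lambda T_{uw}=\prod_{e:\,e^+=w}(1-\lambda\,\omega_eT_{ue^-})\,,
\]
and so
\begin{equation}\label{rec}
T_{uw}=\sum_{F\neq\emptyset}(-\lambda)^{|F|-1}\prod_{e\in F}\omega_eT_{ue^-}\,,
\end{equation}
where $F$ runs over sets of edges entering $w$.

Order the vertices consistently with the arrows. Starting from $T_{uv}$ with $v\neq u$, repeatedly use $T^2=T$ and substitute (\ref{rec}) at the latest vertex other than $u$ which still appears. Each vertex is expanded at most once. A surviving term is a choice of a non-empty set of incoming edges at $v$, and at every vertex other than $u$ which is reached in this way. The chosen edges form a union $H$ of directed paths from $u$ to $v$, called an Arrowsmith-Essam (AE) graph, and every AE graph occurs exactly once. The exponents $|F|-1$ add up to the number of loops, $L(H)=|H|-|V(H)|+1$, where $|H|$ counts edges and $V(H)$ is the vertex set. Hence, in every configuration,
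\begin{equation}\label{ae}
T_{uv}=\sum_H(-\lambda)^{L(H)}\prod_{e\in H}\omega_e\,.
\end{equation}
For $\lambda=1$ this is the expansion of Ref.~\cite{AE}. Odd percolation has the same graphs, with bare coupling $g^2=2$ in place of $g^2=1$. The two problems differ in an essential way only when they are cut.

\section{The AGK theory as a birth-death process}\label{secbd}

Cut RFT has fields $\phi_+,\phi_-,\phi_c$ with equal bare propagators. In the notation of Ref.~\cite{C} its vertices are
\begin{align}
&-\tfrac12ig(\bar\phi_+\phi_+^2+\bar\phi_+^2\phi_+)+\tfrac12ig(\bar\phi_-\phi_-^2+\bar\phi_-^2\phi_-)\nonumber\\
&+\tfrac12g_0(\bar\phi_c\phi_c^2+\bar\phi_c^2\phi_c)+g_1(\bar\phi_c\phi_+\phi_-+\bar\phi_+\bar\phi_-\phi_c)\nonumber\\
&-ig_2\bar\phi_c\phi_c(\phi_++\bar\phi_+)+ig_2\bar\phi_c\phi_c(\phi_-+\bar\phi_-)\,.\label{crft}
\end{align}
The two solutions of Ref.~\cite{CS} are
\begin{equation}\label{sol}
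g_0=\sqrt\lambda\,g\,,\qquad g_1=g/\sqrt\lambda\,,\qquad g_2=g\,,
\end{equation}
with $\lambda=1$ or $2$, and $\lambda=2$ is the AGK theory. Rescale $\phi_\pm$ by $\pm2i/g$, $\phi_c$ by $2/g_0$, and the barred fields by the inverse factors. This gives Cardy's Langevin equations, in which each of
\[
\phi_+\,,\qquad\phi_-\,,\qquad\Phi=\phi_++\phi_-+\phi_c
\]
has the drift in (\ref{rft}), and the noises of $(\phi_+,\phi_-,\phi_c)$ have covariance
\begin{equation}\label{cov}
\tfrac12g^2\begin{pmatrix}\phi_+&-\phi_c/\lambda&\phi_c\\-\phi_c/\lambda&\phi_-&\phi_c\\ \phi_c&\phi_c&-\lambda\phi_c\end{pmatrix}.
\end{equation}

Now define
\[
\rho_C=-\phi_c/\lambda\,,\qquad\rho_A=\phi_+-\rho_C\,,\qquad\rho_B=\phi_--\rho_C\,.
\]
In units of $\frac12g^2$, the variance of the noise of $\rho_C$, its covariances with those of $\phi_\pm$, and the covariance of the latter two are all equal to $\rho_C$. Thus (\ref{cov}) becomes $\frac12g^2\,{\rm diag}(\rho_A,\rho_B,\rho_C)$. Negative eigenvalues occur only if some $\rho_i$ is negative.

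For the rest of this section let $\lambda=2$, and let $(i,j,k)$ be any ordering of $(A,B,C)$. Then $\Phi=\rho_A+\rho_B$, so that $\phi_-,\phi_+,\Phi$ are just the three pair sums $\psi_i=\rho_j+\rho_k$. Since $\rho_i=\frac12(\psi_j+\psi_k-\psi_i)$, its nonlinear drift is $-\frac12(\psi_j^2+\psi_k^2-\psi_i^2)$, and we find
\begin{equation}\label{rho}
\begin{gathered}
\dot\rho_i=\alpha'\nabla^2\rho_i+\Delta\rho_i-\rho_i(\rho_A+\rho_B+\rho_C)+\rho_j\rho_k+\eta_i\,,\\
\langle\eta_i\eta_i\rangle=\tfrac12g^2\rho_i\,,\qquad\langle\eta_i\eta_j\rangle=0\,.
\end{gathered}
\end{equation}
Where $\rho_i$ vanishes its noise vanishes too, and its drift is non-negative.

These equations are invariant under all permutations of $A,B,C$. Our change of variables is linear, and is canonical if the barred fields are transformed by the inverse transpose. Therefore \emph{the AGK theory has an $S_3$ symmetry which commutes with its hamiltonian.} In terms of the rescaled fields it is generated by $\phi_+\leftrightarrow\phi_-$ and
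\[
(\phi_+,\phi_-,\phi_c)\to(\phi_++\phi_-+\phi_c,\ \phi_-,\ -2\phi_--\phi_c)\,.
\]
The unitarity condition of Ref.~\cite{C}, that $\Phi$ should obey the same equation as $\phi_\pm$, is a consequence of this symmetry.\footnote{For $\lambda=1$ the nonlinear drifts of $\rho_A$ and $\rho_C$ are $-\rho_A(\rho_A+2\rho_B+2\rho_C)$ and $2\rho_A\rho_B-\rho_C^2$. The noise is again real on the octant, but the permutation symmetry is absent.}

Three densities whose pair sums each obey RFT also appear in the theory of damage spreading among three replicas \cite{NR}. That property determines (\ref{rho}). It fixes the drift as above. It also fixes the covariance, if this is linear in the densities and each noise vanishes with its density, because the covariance must then be diagonal. The AGK theory is thus the three-replica theory in another basis. Nahum and Roy found that the latter has a time-reversal symmetry, and the duality below is a probabilistic form of this. In scattering it exchanges projectile and target.

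To count produced particles we use the standard device of shifting the cut intercept. Let a cut reggeon emit particles as a Poisson process, with $\nu$ per unit rapidity. Divide $(t,x)$ into finitely many bins, each an interval times a set of sites, and give a particle in bin $\ell$ the weight $z(t,x)=z_\ell\in[0,1]$. This lowers the intercept of $\phi_c$ by $\gamma(t,x)=\nu(1-z(t,x))$, and so adds
\begin{equation}\label{gam}
(\gamma\rho_C,\ \gamma\rho_C,\ -\gamma\rho_C)
\end{equation}
to $(\dot\rho_A,\dot\rho_B,\dot\rho_C)$. It is simply a dissociation $C\to A+B$ at rate $\gamma$.

\subsection{Existence and uniqueness}\label{secex}

We now show that \emph{for any non-negative initial data, (\ref{rho}) with (\ref{gam}) has a non-negative solution, whose law is unique.}

Take two copies $\xi^\pm$ of the system of Sec.~\ref{secslots}, driven by the same maps (i)--(iii). Add one more kind of move:
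\begin{itemize}
\item[(iv)] each unordered pair of slots at the same site is exchanged in both copies at rate $\nu z/2N$, in $\xi^+$ alone at rate $\gamma/2N$, and in $\xi^-$ alone at rate $\gamma/2N$.
\end{itemize}
A slot is of type $A$, $B$ or $C$ if $(\xi_a^+,\xi_a^-)=(1,0)$, $(0,1)$ or $(1,1)$. Under (i), like types annihilate and unlike types fuse to the third. Let $n_i$ be the number of slots of type $i$ at a given site, and $n$ their sum. The rates due to (i) and (ii) are
\[
\begin{array}{ll}
n_i\to n_i+1:&b\,n_i(N-n)/N\,,\\[2pt]
n_i\to n_i-1:&(b-\Delta)n_i+b\,n_i(n_i-1)/N\,,\\[2pt]
(n_j,n_k)\to(n_j-1,n_k+1):\quad&b\,n_in_j/N\,.
\end{array}
\]
They give $n_i$ the drift $\Delta n_i-(2b/N)(n_in-n_jn_k)+bn_i/N$. The moves (iii) add exactly $\alpha'\nabla^2n_i$. The moves (iv) produce $C\to A+B$ at rate $\gamma n_C(N-n)/N$. Otherwise they change the counts only when both slots are occupied, which happens at a rate $O(n^2/N)$.

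Put $\rho_i=n_i/K$. Uniformly on bounded sets of $\rho$, the drift is that of (\ref{rho}) and (\ref{gam}) up to $O(1/K)$. The jumps are $O(1/K)$. Only single births and deaths have rates of order $K^2$, so the covariance is diagonal up to $O(1/K)$, with entries $2bn_i/K^2=\frac12g^2\rho_i$. The total mass $M=\sum_{i,x}\rho_i$ has drift at most $(\Delta+\nu)M$. Hence $e^{-(\Delta+\nu)t}M$ is a supermartingale, and on a finite time interval $\sup M$ is bounded in probability, uniformly in $N$.

We use the standard diffusion approximation \cite{SV,EK}: jump processes which are confined in this sense, whose jumps tend uniformly to zero, and whose drift and covariance converge uniformly on bounded sets to continuous limits, are tight, and every limit point is a weak solution of the limiting equation. Applied on each time interval where $\gamma$ is constant, this gives a non-negative solution.

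For uniqueness, let $\rho$ and $\rho'$ be any two independent non-negative solutions, with deterministic initial data and dissociation rates $\gamma$ and $\gamma'$. For either one, $M$ has drift at most $(\Delta+\nu)M$ and noise variance $\frac12g^2M$. By the Burkholder and Gronwall inequalities, $\sup M$ over a finite interval has moments of all orders, which justifies averaging It\^o's formula below. Define
\[
Q(\rho,\rho')=\exp\Big(-\kappa\sum_i\rho_i'\cdot\psi_i\Big)=\exp\Big(-\kappa\sum_i\rho_i\cdot\psi_i'\Big)\,.
\]
Let the generator of $\rho$ act on $Q$, using the first form for the drift and the second for the noise. Since $\frac14g^2\kappa^2=\kappa$, the result is
\[
\kappa Q\Big[-\sum_i\rho_i'\cdot(\alpha'\nabla^2+\Delta)\psi_i+\sum_i\big(\rho_i'\cdot\psi_i^2+\rho_i\cdot\psi_i'^{\,2}\big)-2(\gamma\rho_C)\cdot\rho_C'\Big]\,.
\]
Both sums are symmetric under $\rho\leftrightarrow\rho'$. Therefore $Q_t=Q(\rho(t),\rho'(Y-t))$ satisfies
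\begin{equation}\label{dual}
\frac{d\langle Q_t\rangle}{dt}=-2\kappa\sum_x\big[\gamma(t,x)-\gamma'(Y-t,x)\big]\big\langle\rho_C(t,x)\,\rho_C'(Y-t,x)\,Q_t\big\rangle\,.
\end{equation}
Choosing $\gamma'(Y-t,x)=\gamma(t,x)$ gives
\[
\langle Q(\rho(Y),\rho'(0))\rangle=\langle Q(\rho(0),\rho'(Y))\rangle\,.
\]
The right side is the same for all solutions $\rho$ with given initial data. The left side is the Laplace transform of $\rho(Y)$ at $\kappa\psi'(0)$, which ranges over a cone with non-empty interior. So the law of $\rho(Y)$ is determined, for every starting point, starting time and $Y$. This implies uniqueness of the law of the whole process (Ref.~\cite{SV}, Sec.~6.2), and hence convergence of the particle system without passing to a subsequence.

If $\gamma=0$ and $\Phi(0)=0$, then $\Phi$ stays zero, since $\sum_x\langle\Phi\rangle$ grows at most at the exponential rate $\Delta$. Only $\rho_C$ is then present, and we recover the same statements for (\ref{rft}).

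\subsection{Cross-sections}

Let the projectile and target couple eikonally, with profiles $\beta(x),\beta'(x)\geq0$, and be separated by rapidity $Y$. The elastic amplitude at this impact parameter is
\[
{\cal A}=1-\big\langle e^{-\kappa\beta'\cdot\phi(Y)}\big\rangle\,,
\]
where $\phi$ solves (\ref{rft}) with $\phi(0)=\beta$. A cut reggeon counts $-2$ times an uncut one, so the cut theory starts from $\phi_\pm=\beta$, $\phi_c=-2\beta$. This is the point $\rho=(0,0,\beta)$ of the octant. The generating function of the cross-sections is
\begin{equation}\label{sig}
\sigma[z]=\big\langle1-e^{-\kappa\beta'\cdot\phi_+(Y)}-e^{-\kappa\beta'\cdot\phi_-(Y)}+e^{-\kappa\beta'\cdot\Phi(Y)}\big\rangle\,.
\end{equation}
The last term generates all the diagrams of (\ref{crft}), and the others remove those lying wholly on one side of the cut.\footnote{Without interactions and for constant $z$, the last term is $\exp[-2\chi(1-e^{-\gamma Y})]$, where $\chi$ is single reggeon exchange. This is the usual Poisson distribution of cut reggeons with mean $2\chi$.} By Sec.~\ref{secex}, (\ref{sig}) is well defined outside perturbation theory.

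We claim that \emph{$\sigma[z]=\sum_{\bf n}\sigma_{\bf n}\prod_\ell z_\ell^{n_\ell}$, where}
\begin{gather}
\sigma_{\bf n}\geq0\,,\qquad\sum_{\bf n}\sigma_{\bf n}=2{\cal A}\,,\label{opt}\\
\sum_{\bf n}n_\ell\,\sigma_{\bf n}=2\kappa\nu\int dt\sum_{x:\,(t,x)\in\ell}\langle\phi(t,x)\rangle\,\langle\phi'(Y-t,x)\rangle\,.\label{incl}
\end{gather}
Here $\phi'$ solves (\ref{rft}) with $\phi'(0)=\beta'$. Eq.~(\ref{incl}) is the AGK cancelation: all exchanges which span the observed particle drop out.

Integrate (\ref{dual}) with $\gamma'=0$ and $\rho'=(0,0,\phi')$. We have $Q_0=1$, and $\phi_\pm$ each obey (\ref{rft}) whatever $\gamma$ is. This gives the exact formula
\begin{equation}\label{exact}
\sigma[z]=2{\cal A}-2\kappa\int_0^Ydt\sum_x\gamma\,\big\langle\rho_C\,\phi'\,e^{-\kappa\Phi\cdot\phi'}\big\rangle\,,
\end{equation}
with unprimed fields at time $t$ and $\phi'$ at $Y-t$. Using $\rho_C\leq\phi_+\leq\rho_C+\Phi$, the Schwarz inequality and $(1-e^{-y})^2\leq y$,
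\[
0\leq\langle\phi\rangle\langle\phi'\rangle-\big\langle\rho_C\,\phi'e^{-\kappa\Phi\cdot\phi'}\big\rangle
\leq\langle\Phi\rangle\langle\phi'\rangle+\Big(\kappa\,\langle\phi^2\rangle\langle\phi'^{\,2}\rangle\,\big(\langle\Phi\rangle\cdot\langle\phi'\rangle\big)\Big)^{1/2}.
\]
The sum $\sum_x\langle\Phi\rangle$ starts at zero, and its derivative is at most $\Delta\sum_x\langle\Phi\rangle+2\gamma\cdot\langle\phi\rangle$. So the right side tends to zero, uniformly on $[0,Y]$, as all $z_\ell\to1$. Thus $\sigma[z]$ tends to $2{\cal A}$, and its one-sided derivative in $z_\ell$ at that point is the right side of (\ref{incl}).

For positivity we return to finite $N$. Represent the target by independent bits $\zeta_a$, equal to $1$ with probability $K\beta'(x)/N$ for a slot at $x$, and put
\[
S(\xi)=(-1)^{\sum_a\zeta_a\xi_a}\,,\qquad f=1-S\,,\qquad\sigma_N[z]=\big\langle f(\xi^+(Y))f(\xi^-(Y))\big\rangle\,.
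\]
Both copies start from the same configuration $\xi^0$, with $\lfloor K\beta(x)\rfloor$ particles at $x$. If $\xi$ has $K\phi(x)$ particles at $x$, the average of $S(\xi)$ over $\zeta$ is $\prod_x(1-\kappa\beta'(x)/K)^{K\phi(x)}$. This is bounded by one and tends to $e^{-\kappa\beta'\cdot\phi}$ uniformly on bounded sets. Also $S(\xi^+)S(\xi^-)=S(\xi^++\xi^-)$, and $\xi^++\xi^-$ has density $\Phi$. Hence $\sigma_N[z]\to\sigma[z]$.

For a map $m$ with rate $r_m$ define the matrix $V_m$ by $(V_mh)(\xi)=h(m\xi)-h(\xi)$. Regard a function $F(\xi^+,\xi^-)$ as a matrix. The generator of the pair then takes $F$ to
\[
WF+FW^T+\sum_mr_mz_m\,V_mFV_m^T\,,\qquad W=\sum_mr_mV_m\,,
\]
where $z_m=1$ for (i)--(iii), while $r_m=\nu/2N$ and $z_m=z(t,x)$ for (iv). Expand the time evolution in powers of the last term. The series converges, since the matrices are finite. Each term is a time integral of a monomial in the $z_\ell$, times positive rates, times $RFR^T$, where $R$ is a product of matrices $V_m$ and $e^{tW}$ and does not depend on $z$. For fixed $\zeta$ we have $F=ff^T$, and the entry we need is
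\[
(RFR^T)(\xi^0,\xi^0)=\big[(Rf)(\xi^0)\big]^2\geq0\,.
\]
So $\sigma_N[z]$ has non-negative coefficients, whose sum is $\sigma_N[1]\leq4$.

Along a subsequence every coefficient converges, to some $\sigma_{\bf n}\geq0$, and these limits give the expansion of $\sigma[z]$ when all $z_\ell<1$. Letting $z\to1$ proves (\ref{opt}). Since also $\sigma_N[1]\to2{\cal A}$, no weight is lost in the limit, and the expansion remains valid when some $z_\ell=1$. Monotone convergence of the difference quotients now gives (\ref{incl}).

There is no conflict with the alternating signs of Ref.~\cite{B}. The number of cut propagators changes whenever an uncut reggeon is attached to a cut one, so it is not a property of the final state. When produced particles are counted instead, there is no restriction on the coupling or the rapidity.

\section{The AGK theory as colored odd percolation}

As in Ref.~\cite{C}, let each edge be open for each of two colors $\pm$ with probability $p$, and for both with probability $p'$, independently of the other edges. Multiplying two copies of (\ref{ae}),
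\begin{equation}\label{two}
\langle T^+_{uv}T^-_{uv}\rangle=\sum_{H_+,H_-}(-\lambda)^{L_++L_-}\,p^{|H|-|H_c|}\,p'^{\,|H_c|}\,,
\end{equation}
where $L_\pm=L(H_\pm)$, $H=H_+\cup H_-$ and $H_c=H_+\cap H_-$. The edges of $H_c$ are the cut reggeons, and the three propagators agree when $p'=p$. For $\lambda=2$ the left side is the probability of an odd number of paths of each color.

To read off the couplings, suppose that the lattice has only $1\to1$, $1\to2$ and $2\to1$ vertices, with one edge leaving $u$ and one entering $v$. At each internal vertex the same set of colors enters and leaves. Conversely, any coloring of an AE graph with this property, and with both colors on the external edges, defines a pair $H_\pm$. The allowed cubic vertices are therefore exactly those of (\ref{crft}). Since $L_\pm$ is the number of $2\to1$ vertices of $H_\pm$, we may give weight $1$ to every fork, and to the mergers the weights in the first row below.
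\[
\begin{array}{l|cccc}
&(\pm,\pm)\to\pm&(c,c)\to c&(c,\pm)\to c&(+,-)\to c\\ \hline
\mbox{merger}&-\lambda&\lambda^2&-\lambda&1\\
\mbox{after rescaling}&\mp i\sqrt\lambda&\lambda&\mp i\sqrt\lambda&1
\end{array}
\]
Now multiply each vertex by $y_j$ for an outgoing line of type $j$ and by $1/y_j$ for an incoming one, with $y_\pm=\mp i\sqrt\lambda$ and $y_c=\lambda$. The weight of a graph is unchanged, and each merger and its reversed fork both acquire the weight in the second row. Thus $g=g_2=\sqrt\lambda$, $g_0=\lambda$ and $g_1=1$, which is (\ref{sol}). For $\lambda=1$ this is Cardy's result. For $\lambda=2$ it says that \emph{colored odd percolation generates the AGK theory, graph by graph.} At $p'=p$ the two colors coincide, and the optical theorem is the identity $T^2=T$.

As a check, take $n$ parallel branches, each carrying at least one color, of which $k\geq1$ are cut. There are $\binom nk2^{n-k}$ colorings, each of weight $(-2)^{n+k-2}$. For $k=0$ there are $2^n-2$, each of weight $(-2)^{n-2}$. Dividing by the modulus $2^{n-1}$ of the uncut weight gives
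\[
(-1)^{n-k}\binom nk2^{n-1}\quad(k\geq1)\,,\qquad(-1)^n(2^{n-1}-1)\quad(k=0)\,.
\]
These are the factors of Ref.~\cite{AGK}. For $n=2$ and $k=0,1,2$ they are $1,-4,2$.

The weights for which Cardy sought a measure have $g=1$ instead of $\sqrt2$. They consist of $(-1)^{L_++L_-}p^{|H|}$, a factor $2$ for each fork $c\to(c,c)$, and a factor $\frac12$ for each fork $c\to(+,-)$. These two kinds of fork contribute $2$ and $0$ to $L_++L_-$, the others contribute $1$, and every fork contributes $1$ to $L(H)$. So his weights are
\begin{equation}\label{cw}
2^{-L(H)}(-2)^{L_++L_-}p^{|H|}\,,
\end{equation}
a form which makes sense for vertices of any degree.

These too can be realized exactly, by correlating the edges which leave a common vertex. If there are $d$ of them, let a given non-empty subset $F$ be the open ones, for both colors, with probability $2(p/2)^{|F|}(1-p/2)^{d-|F|}$. Let all be closed with probability $2(1-p/2)^d-1$, and let different vertices be independent. This is a probability measure whenever
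\begin{equation}\label{range}
p\leq2(1-2^{-1/d})
\end{equation}
at every vertex. Any $r\geq1$ given edges leaving a vertex are all open with probability $2(p/2)^r$. The edges of $H$ are therefore all open with probability $2^{|V(H)|-1}(p/2)^{|H|}=2^{-L(H)}p^{|H|}$, and we obtain (\ref{cw}). By (\ref{ae}), the probability of an odd number of paths is then exactly the connectivity of ordinary bond DP, a relation of the thinning type studied in Refs.~\cite{SL,Sw}. On the directed simple cubic lattice, which has the physical two transverse dimensions, (\ref{range}) reads $p\leq0.4125\ldots$. This range includes the numerically known critical point $p_c\approx0.3822$ \cite{W}.

The obstruction in Ref.~\cite{C} arises if each colored graph has weight $\pm1$ times the probability that its edges are open. That is so for connection events, but not for parity events.

\subsection{The AGK cancelation and its converse}

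Let the edges be independent again, with probabilities $p_e=p_e'$ which may vary, and write $G_{uv}=\langle T_{uv}\rangle$. Let $\partial_eT$ be the value of $T$ with $e$ open minus its value with $e$ closed. The edge is called \emph{pivotal} if $\partial_eT\neq0$. The terms of (\ref{ae}) which contain $e$ sum to $\omega_e\partial_eT_{uv}$. Hence the colored graphs in which a cut reggeon passes through $e$ sum to $p_e\langle(\partial_eT_{uv})^2\rangle$, which is $p_e$ times the probability that $e$ is pivotal.

Opening $e$ creates exactly ${\cal N}_{ue^-}{\cal N}_{e^+v}$ new paths. For odd percolation, therefore,
\begin{equation}\label{piv}
(\partial_eT_{uv})^2=T_{ue^-}T_{e^+v}\,,
\end{equation}
no matter how many paths avoid $e$. The two factors depend on disjoint sets of edges, because there are no directed cycles. So
\begin{equation}\label{canc}
\big\langle(\partial_eT_{uv})^2\big\rangle=G_{ue^-}\,G_{e^+v}\,.
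\end{equation}
This is the AGK cancelation, with all loops included. Eq.~(\ref{piv}) says more: \emph{conditional on $e$ being pivotal, the configurations before and after $e$ remain independent.} This is the Markov property anticipated in Ref.~\cite{C}. In ordinary DP, pivotality also requires that no open path bypass $e$, and that condition couples the past to the future.

Conversely, \emph{let $T_{uv}$ be any functions of the configuration with values in $\{0,1\}$, equal to $\delta_{uv}$ when all edges are closed. If (\ref{canc}) holds for all $u,v,e$ and all values of the edge probabilities, then $T_{uv}$ is the parity of ${\cal N}_{uv}$.} No locality is assumed. For the proof, set every edge probability to $0$ or $1$, so that (\ref{canc}) becomes (\ref{piv}) in an arbitrary configuration. That equation tells us whether each $T_{uv}$ flips when one more edge is opened. By induction on the number of open edges it has at most one solution with the given initial values, and we have seen that parity is one.

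\subsection{The final states}

The lattice model also has an explicit unitary $S$-matrix. Take a common $p\in(0,1)$, and let the Hilbert space consist of the functions of $\omega$, with inner product $\langle\bar fh\rangle$. The functions
\[
\chi_F=\prod_{e\in F}\frac{\omega_e-p}{\sqrt{p(1-p)}}
\]
form an orthonormal basis. We interpret $\chi_F$ as the state in which a particle has been produced on each edge of $F$, so that the initial state is $\chi_\emptyset=1$. Multiplication by
\[
S=(-1)^{{\cal N}_{uv}}=1-2T_{uv}
\]
is unitary, in the spirit of the multiperipheral models of Ref.~\cite{AASB}. The elastic amplitude is ${\cal A}=\langle1-S\rangle=2G_{uv}$, and the exclusive cross-sections are $\sigma_F=\langle(1-S)\chi_F\rangle^2$.

Set $p'=p^2+zp(1-p)$. Then the two colors satisfy $\langle\chi_F^+\chi_{F'}^-\rangle=\delta_{FF'}z^{|F|}$, so that
\[
\sum_F\sigma_Fz^{|F|}=4\langle T_{uv}^+T_{uv}^-\rangle\,.
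\]
The generating function of the multiplicity is thus four times the sum (\ref{two}) of cut graphs, with a shifted cut propagator, just as in Sec.~\ref{secbd}. At $z=1$ we get $\sum_F\sigma_F=2{\cal A}$. The part of $T_{uv}$ which involves $\chi_{\{e\}}$ is $\sqrt{p(1-p)}\,\chi_{\{e\}}\partial_eT_{uv}$, so (\ref{canc}) gives
\[
\sum_{F\ni e}\sigma_F=4p(1-p)\,G_{ue^-}G_{e^+v}\,.
\]
A random set with law proportional to $\sigma_F$ is known as the Fourier spectral sample of $T_{uv}$, and its general relation to noise and to pivotal edges is standard \cite{BKS,GPS}. What we have found is that the AGK final state is the spectral sample of odd percolation.

\section{Discussion}

In this note we have realized the AGK version of cut RFT with positive probabilities, both as a birth-death process and as a percolation problem. The two sides of the cut are two copies of a process which is linear modulo two. The $S_3$ symmetry is the group of invertible linear maps of the pair of bits $(\xi^+,\xi^-)$, and it expresses the fact that the sum of the two copies is as good a copy as either. Cardy saw no stochastic reason to prefer one solution of the unitarity condition to the other. There is now such a reason for each: the first counts paths monotonically, while the second is the only notion of connection for which pivotal probabilities factorize as in (\ref{canc}).

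The symmetry is an algebraic property of the action and holds equally in the continuum. Existence, uniqueness and positivity, on the other hand, have been proved here only on a finite transverse lattice, and we have not addressed the removal of this cutoff. Nor have we proved that odd percolation with independent edges has the DP exponents, although (\ref{ae}) leads one to expect this.

The identifications suggest further work. Exponents of three-replica damage spreading should govern the multiplicity moments of the critical Pomeron, and conversely. The methods which describe the spectral sample of planar percolation \cite{GPS} may also say something about rapidity gaps and low multiplicities, where expansions in the number of reggeons are least useful.

\end{document}
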